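\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\dlog}{\,d\log}
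\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rk}{rk}

\title{Translated tori and the $\Sigma$-invariants of pure braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first Bieri--Neumann--Strebel--Renz invariant of the pure braid group $P_n$ is the complement of its first resonance variety. We show that the higher invariants are not described by resonance. For all $4\leq m\leq n-3$ we construct a character of $P_n$ that is non-resonant in all degrees up to $m$ and yet lies outside $\Sigma^m(P_n)$. The cause is a translated component in the $m$-th characteristic variety of the braid arrangement, which comes from a hypergeometric identity. We also obtain exponential growth of $2$-torsion in cyclic covers, and translated components of every prime order for graphic arrangements.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
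\tableofcontents

\section{Introduction}

All varieties and hyperplane arrangements in this article are complex. The pure braid group $P_n$ is the fundamental group of the space $\Conf_n$ of $n$ distinct ordered points in $\C$, which is the complement of the braid arrangement. In \cite{BNS} and \cite{BR} Bieri, Neumann, Strebel, and Renz attach to a group $G$ with a finite classifying space subsets
\begin{equation*}
\Sigma^m(G)\subseteq\Sigma^m(G,\Z)
\end{equation*}
of the sphere of non-zero characters $\chi\colon G\to\R$ modulo positive scalars. These \emph{$\Sigma$-invariants} govern the finiteness properties of normal subgroups with abelian quotient. For example, the kernel of an epimorphism $\chi\colon G\to\Z$ is of type $FP_m$ if and only if both $[\chi]$ and $[-\chi]$ lie in $\Sigma^m(G,\Z)$.

The $\Sigma$-invariants are hard to compute, but for arrangement complements they have an upper bound given by linear algebra. A class $\chi\in H^1(X,\C)$ belongs to the \emph{resonance variety} $\calR^k(X)$ if the complex $\big(H^\ast(X,\C),\chi\cup-\big)$ is not exact in degree $k$. The work of Papadima and Suciu \cite{PS} gives
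\begin{equation}\label{eq_bound}
\Sigma^m(P_n,\Z)\subseteq\big\{[\chi]\ \big\vert\ \chi\notin\calR^k(\Conf_n)\textrm{ for all }k\leq m\big\} \ .
\end{equation}

Suciu asked in \cite[Section 9.9]{Suciu_survey} whether the resonance bound is an equality for arrangement groups. This fails for the deleted $B_3$-arrangement \cite{Suciu_finiteness}. For the pure braid groups, however, Koban, McCammond, and Meier \cite{KMM} computed $\Sigma^1(P_n)$ and found that \eqref{eq_bound} is an equality for $m=1$. It is also an equality for $m\geq n-2$ (see Remark \ref{remark_top}). In the degrees in between, Zaremsky \cite{Zaremsky} proved that the sets $\Sigma^m(P_n)$ are pairwise distinct. Whether they are still given by resonance has, as far as we know, remained open. Our main result answers this question in the negative.

\begin{theorem}\label{thm_main}
Let $4\leq m\leq n-3$. There is an epimorphism $\chi\colon P_n\to\Z$ such that $\chi\notin\calR^k(\Conf_n)$ for all $k\leq m$, but $[\chi]\notin\Sigma^m(P_n,\Z)$. In particular, the inclusion \eqref{eq_bound} is strict.
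\end{theorem}

For $n=7$ and $m=4$ one may take the character with the following values on the standard generators $A_{ij}$:
\begin{equation}\label{eq_explicit}
\begin{array}{c|rrrrrr}
\chi(A_{ij}) & j=2&3&4&5&6&7\\ \hline
i=1&-5&6&-1&-2&-1&-1\\
i=2&&-4&1&2&6&0\\
i=3&&&1&2&0&-5\\
i=4&&&&0&0&0\\
i=5&&&&&0&0\\
i=6&&&&&&1
\end{array}
\end{equation}

What resonance misses is visible in the \emph{characteristic variety} $\calV^m(X)$, the set of rank one local systems $\calL$ on $X$ with $H^m(X,\calL)\neq 0$. For a smooth quasi-projective variety, each of its irreducible components is a translate of a subtorus by a torsion point \cite{BW}. The \emph{order} of a component is the order of this point modulo the subtorus. So a component contains the trivial local system exactly if it has order one.

\begin{theorem}\label{thm_translated}
Let $4\leq m\leq n-3$. Then $\calV^m(\Conf_n)$ has an irreducible component of positive dimension and of order two.
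\end{theorem}

The same construction produces torsion in the homology of subgroups of $P_n$.

\begin{corollary}\label{cor_torsion}
In Theorem \ref{thm_main} one can choose $\chi$ such that its kernel $K$ has finite rational Betti numbers $b_k(K)$ for all $k\leq m$, while $H_m(K,\Z)$ contains an infinite direct sum of copies of $\Z/2$. Moreover, for all $r\geq 1$ with $r\geq b_m(K)$ the group $H_m\big(\chi^{-1}(r\Z),\Z\big)$ contains $(\Z/2)^{r-b_m(K)}$.
\end{corollary}

Positive-dimensional translated components were discovered by Suciu \cite{Suciu_translated} in the first characteristic variety of the deleted $B_3$-arrangement. Cohen \cite{Cohen} found components of higher order in deleted monomial arrangements, whose equations involve the corresponding roots of unity. In higher degrees we obtain every prime order from subarrangements of the braid arrangement.

\begin{theorem}\label{thm_graphic}
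For every prime $p$ there is a graph on $3p$ vertices such that the complement $X$ of its graphic arrangement has the following properties:
\begin{enumerate}[(i)]
\item The variety $\calV^{3p-3}(X)$ has an irreducible component of positive dimension and of order $p$.
\item Some infinite cyclic cover of $X$ has finite Betti numbers up to degree $3p-3$ and infinite $p$-torsion in its homology of degree $3p-3$.
\end{enumerate}
\end{theorem}

The proofs rest on the following observation. A tensor product of three hypergeometric local systems on $\PP^1-\{0,1,\infty\}$ may have no global section, and acquire one when the exponents are shifted by rational numbers. We prove this in Section \ref{section_chains}, after preparations in Section \ref{section_jumps}. These local systems come from spaces of marked rational curves in which certain marked points may collide, and removing the collisions can create new cohomology. In Section \ref{section_boundary} we give a vanishing criterion in terms of residues along the boundary of $\overline{M}_{0,n}$. In Section \ref{section_seven} we design a character to which this criterion applies on every collision stratum. Theorems \ref{thm_main} and \ref{thm_translated} follow in Section \ref{section_variation}, and Theorem \ref{thm_graphic} in Section \ref{section_theta}.

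Several ingredients are classical. Lemma \ref{lemma_Kummer} is an instance of Kummer induction for hypergeometric equations (see \cite{BH} and \cite{Katz}), and Lemma \ref{lemma_cancel} is a form of the cancellation theorem in \cite{Katz}. The idea of converting a translated component into torsion by reducing modulo $p$ is taken from \cite{CDS} and \cite{DS}.

We do not decide whether \eqref{eq_bound} is an equality for $m=2$ and $m=3$. Nor do we decide whether the finer tropical bound of \cite{Suciu_tropical}, which takes translated components into account, is sharp for $P_n$.

\section{Jump loci and infinite cyclic covers}\label{section_jumps}

In this section we isolate a single property of a pair of logarithmic forms from which all our results follow.

\subsection{Local systems on arrangement complements}

Let $X\subseteq\C^r$ be the complement of finitely many affine hyperplanes $H=\{l_H=0\}$. The algebra $A^\ast(X)$ generated by the forms $d\log l_H$ maps isomorphically onto $H^\ast(X,\C)$ (see \cite{OT}). A form $\omega=\sum_H\lambda_H\dlog l_H$ is called \emph{integral} or \emph{rational} if all $\lambda_H$ are. It defines a character and a local system of rank one,
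\begin{equation*}
\chi_\omega(\gamma)=\frac{1}{2\pi i}\int_\gamma\omega\qquad\textrm{and}\qquad\calL_\omega=\ker(d+\omega) \ .
\end{equation*}
Adding an integral form to $\omega$ does not change the isomorphism class of $\calL_\omega$.

Add the hyperplane at infinity to the arrangement, with coefficient $-\sum_H\lambda_H$. An \emph{edge} is a non-empty intersection of hyperplanes in $\PP^r$. Its \emph{weight} is the sum of the coefficients of the hyperplanes containing it. It is \emph{dense} if these hyperplanes form an irreducible arrangement. We use two standard results.

\begin{theorem}\label{thm_standard}
\begin{enumerate}[(i)]
\item \textup{(\cite{ESV}, \cite{STV})} If the weight of no dense edge is a positive integer, then the inclusion of $\big(A^\ast(X),\omega\wedge-\big)$ into the twisted de Rham complex induces an isomorphism of its cohomology with $H^\ast(X,\calL_\omega)$.
\item \textup{(\cite{CDO})} If one of the hyperplanes contains no dense edge of integer weight, then $H^k(X,\calL_\omega)=0$ for $k\neq r$.
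\end{enumerate}
\end{theorem}

\subsection{Translated jumps}

For rational forms $\omega\neq 0$ and $\sigma$ we set
\begin{equation*}
h^k(\omega,\sigma)=\min_{t\in\C}\ \dim H^k(X,\calL_{t\omega+\sigma}) \ .
\end{equation*}
The local systems $\calL_{t\omega+\sigma}$ form a translate of a one-dimensional algebraic subtorus of the character torus. By semicontinuity the minimum is attained for all $t$ outside a countable set. It does not change if we rescale $\omega$.

\begin{definition}\label{def_jump}
Let $p$ be a prime. A \emph{translated jump of degree $m$ and order $p$} on $X$ is a pair $(\omega,\sigma)$ of rational forms such that $\omega\neq 0$, the form $p\sigma$ is integral, and
\begin{enumerate}[(i)]
\item $h^k(\omega,0)=0$ for all $k\leq m$,
\item $h^k(\omega,\sigma)=0$ for all $k<m$, and $h^m(\omega,\sigma)\neq 0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop_consequences}
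Let $(\omega,\sigma)$ be a translated jump of degree $m$ and order $p$. Scale $\omega$ so that $\chi=\chi_\omega$ has image $\Z$, and let $X^\chi$ be the corresponding infinite cyclic cover.
\begin{enumerate}[(i)]
\item We have $\chi\notin\calR^k(X)$ for all $k\leq m$.
\item The variety $\calV^m(X)$ has a component of positive dimension and of order $p$.
\item The Betti numbers $b_k(X^\chi)$ are finite for $k\leq m$, and the $\Z[T^{\pm1}]$-module $H_m(X^\chi,\Z)$ has a submodule isomorphic to $\F_p[T^{\pm1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For Part (i) apply Theorem \ref{thm_standard} (i) to $t\omega$, where $t\neq 0$ is small and outside the exceptional countable set.

The irreducible curve $\{\calL_{t\omega+\sigma}\}$ lies in a component of $\calV^m(X)$. This component is the translate by $\calL_\sigma$ of a subtorus that contains all $\calL_{t\omega}$. Its order divides $p$. If the order were one, all $\calL_{t\omega}$ would lie in $\calV^m(X)$, contradicting $h^m(\omega,0)=0$. This proves Part (ii).

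For Part (iii) replace $X$ by a finite CW-complex, and write the differentials of its universal abelian cover as matrices over $\Z[H_1(X,\Z)]$. Let $\partial_k$ and $\partial_k'$ be their images under
\begin{equation*}
\gamma\longmapsto T^{\chi(\gamma)}\qquad\textrm{and}\qquad\gamma\longmapsto\exp\Big(\int_\gamma\sigma\Big)\,T^{\chi(\gamma)} \ .
\end{equation*}
These are matrices over $\Z[T^{\pm1}]$ and $\Z[\zeta_p][T^{\pm1}]$, where $\zeta_p$ is a primitive $p$-th root of unity. The first complex is the chain complex of $X^\chi$. The Betti numbers of the two complexes over $\C(T)$ are $h^k(\omega,0)$ and $h^k(\omega,\sigma)$. So for $k\leq m$ the finitely generated $\Q[T^{\pm1}]$-module $H_k(X^\chi,\Q)$ is torsion, and hence finite-dimensional.

By induction on $k$, Definition \ref{def_jump} also gives $\rk\partial'_k=\rk\partial_k$ for $k\leq m$, and then $\rk\partial'_{m+1}<\rk\partial_{m+1}$. The matrices $\partial_{m+1}$ and $\partial'_{m+1}$ agree modulo $1-\zeta_p$. Therefore the rank of $\partial_{m+1}$ drops modulo $p$. It follows that its cokernel over the discrete valuation ring $\Z[T^{\pm1}]_{(p)}$ has non-zero torsion. This torsion lies in the kernel of $\partial_m$, because the target of $\partial_m$ is free. Thus $(p)$ is an associated prime of $H_m(X^\chi,\Z)$.
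\end{proof}

\section{Chains and hypergeometric local systems}\label{section_chains}

\subsection{The Gauss--Manin connection of a chain}

Set $B=\C-\{0,1\}$. For $r\geq 2$ the \emph{chain of length $r$} is the variety
\begin{equation*}
C_r=\big\{(\tau_1,\ldots,\tau_r)\in B^r\ \big\vert\ \tau_1\cdots\tau_r\neq 1\big\}
\end{equation*}
together with the map $x=\tau_1\cdots\tau_r\colon C_r\to B$. In the coordinates $y_i=\tau_1\cdots\tau_i$ it parametrizes sequences $1=y_0,y_1,\ldots,y_r=x$ in $\C^\ast$ in which consecutive points are distinct and $x\neq 1$. So $C_r$ and the fibers of $x$ are arrangement complements. The map $x$ is a fiber bundle, locally trivialized by isotopies of $\C$ that fix $0$ and $1$ and move $x$.

For $\alpha,\beta\in\C^r$ we set
\begin{equation*}
\omega_{\alpha,\beta}=\sum_{i=1}^r\big(\alpha_i\dlog\tau_i+(\beta_i-\alpha_i)\dlog(1-\tau_i)\big)
\qquad\textrm{and}\qquad
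Q_x(\theta)=\prod_{i=1}^r(\theta-\alpha_i)-x\prod_{i=1}^r(\theta-\beta_i) \ .
\end{equation*}
The following is the Euler integral representation of the hypergeometric equation. We include a proof, since we need a reducible case as well.

\begin{proposition}\label{prop_chain}
Suppose that $\alpha_i-\beta_j\notin\Z$ for all $(i,j)\neq(r,1)$, and that $\alpha_r-\beta_1$ is not a positive integer. Then $R^kx_\ast\calL_{\omega_{\alpha,\beta}}=0$ for $k\neq r-1$. The local system $\calH_{\alpha,\beta}=R^{r-1}x_\ast\calL_{\omega_{\alpha,\beta}}$ is the sheaf of flat sections of the trivial bundle on $B$ with fiber $\C[\theta]_{<r}$, for the connection given on constant sections by
\begin{equation}\label{eq_connection}
\nabla P=\big(\theta P\bmod Q_x\big)\,\frac{dx}{x} \ .
\end{equation}
In particular, $\calH_{\alpha,\beta}$ is dual to the sheaf of solutions of $Q_x\big(x\frac{d}{dx}\big)f=0$.
\end{proposition}

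\begin{proof}
Let $F$ be a fiber of $x$. Use homogeneous coordinates $y_0,\ldots,y_{r-1}$ and put $y_r=xy_0$. Then $F$ is the complement in $\PP^{r-1}$ of the hyperplanes $y_i=y_{i-1}$, of weight $\beta_i-\alpha_i$, and the hyperplanes $y_i=0$, of weight $\alpha_i-\beta_{i+1}$. Here the indices of $\alpha$ and $\beta$ are read modulo $r$.

Given an edge, let $J\subsetneq\Z/r$ index the coordinates vanishing on it. The $r$ forms $y_i-y_{i-1}$ are linearly independent, since $x\neq 1$. So the arrangement of hyperplanes through the edge is a product. It has one factor for each maximal cyclic interval in $J$, and its other factors are single hyperplanes. Hence a dense edge is either a hyperplane $y_i=y_{i-1}$, or of the form $y_i=y_{i+1}=\cdots=y_{j-1}=0$ for some $i\neq j$ in $\Z/r$. The weight of the latter is $\alpha_i-\beta_j$. The only one of these edges whose weight can be an integer is the hyperplane $y_0=0$, of weight $\alpha_r-\beta_1$. Therefore both parts of Theorem \ref{thm_standard} apply to $F$, the second with the hyperplane $y_1=0$. This proves the first claim.

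We compute the Euler characteristic of $F$ by inclusion-exclusion in the torus $\tau_1\cdots\tau_r=x$. Only the $r$ points at which all but one of the $\tau_i$ equal $1$ contribute, and we get $(-1)^{r-1}r$. So $\calH_{\alpha,\beta}$ has rank $r$.

Write $e_i=d\log\tau_i$ and $\omega_{\alpha,\beta}=\sum_if_ie_i$, where $f_i=\alpha_i+(\beta_i-\alpha_i)\tau_i/(\tau_i-1)$. For $S\subseteq\{1,\ldots,r\}$ let $f_S$ and $e_S$ be the corresponding product and wedge product. Then $A^k(F)$ is spanned by the forms $f_Se_T$ with $S\subseteq T$ and $\vert T\vert=k$. On $F$ we have $\sum_ie_i=0$, so all $e_T$ with $\vert T\vert=r-1$ agree up to sign with one form $\mu$. If $T$ is the complement of $\{i,j\}$ and $S\subseteq T$, then
\begin{equation*}
\omega_{\alpha,\beta}\wedge f_Se_T=\pm(f_i-f_j)f_S\,\mu \ .
\end{equation*}
Hence the cohomology class of $f_S\mu$ depends only on $\vert S\vert$. Denote it by $\theta^{\vert S\vert}$. The classes $1,\theta,\ldots,\theta^{r-1}$ span the cohomology by Theorem \ref{thm_standard} (i), and so they form a basis. From $\tau_i=(f_i-\alpha_i)/(f_i-\beta_i)$ we get $\prod_i(f_i-\alpha_i)=x\prod_i(f_i-\beta_i)$, which is the relation $Q_x(\theta)=0$.

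Finally, let $T$ be the complement of $\{j\}$ and $S\subseteq T$. The form $f_Se_T$ is closed on $C_r$, and
\begin{equation*}
(d+\omega_{\alpha,\beta})(f_Se_T)=\frac{dx}{x}\wedge f_jf_Se_T \ .
\end{equation*}
This shows that \eqref{eq_connection} is the Gauss--Manin connection. The section $1$ is a cyclic vector annihilated by $Q_x(\nabla_{x\,d/dx})$, which gives the last claim.
\end{proof}

\subsection{Triple tensor products}

Fix a prime $p$ and let $g\in\C-\Q$. The chain of length $p$ gives two local systems of rank $p$ on $B$:
\begin{itemize}
\item $\calF_g=\calH_{\alpha,\beta}$ for $\alpha_i=0$ and $\beta_i=g$, and
\item $\calF'_g=\calH_{\alpha,\beta}$ for $\alpha_i=\frac{i-1}{p}$ and $\beta_i=g+\frac{i-1}{p}$.
\end{itemize}
Both depend only on $g$ modulo $\Z$. The forms defining them differ by $\sum_i\frac{i-1}{p}\dlog\tau_i$.

\begin{lemma}\label{lemma_Kummer}
Let $q\colon\{v\in\C^\ast\mid v^p\neq 1\}\to B$ be the covering $x=v^p$, and set $\calK_g=\calL_{pg\dlog(1-v)}$. Then $\calF'_g\simeq q_\ast\calK_g$.
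\end{lemma}

\begin{proof}
Put $\kappa=pg+p-1$ and $D=v\frac{d}{dv}$. Multiplied by $p^p$, the differential operator of Proposition \ref{prop_chain} becomes
\begin{equation*}
\prod_{i=0}^{p-1}(D-i)-v^p\prod_{i=0}^{p-1}(D-\kappa+i)=v^p\Big(\frac{d^p}{dv^p}-\prod_{i=0}^{p-1}(D-\kappa+i)\Big) \ .
\end{equation*}
For every $\nu$ we have $(D-\nu)(1-v)^\nu=-\nu(1-v)^{\nu-1}=\frac{d}{dv}(1-v)^\nu$. So the operator annihilates $(1-v)^\kappa$, and hence all $(1-\zeta v)^\kappa$ with $\zeta^p=1$. These $p$ functions have distinct branch points in $\C^\ast$ and are therefore linearly independent. Thus the sheaf of solutions is $q_\ast$ of the dual of $\calK_g$.
\end{proof}

\begin{proposition}\label{prop_triple}
Let $g_1,g_2,g_3\in\C-\Q$ with $g_1+g_2+g_3=0$.
\begin{enumerate}[(i)]
\item We have $H^0(B,\calF'_{g_1}\otimes\calF'_{g_2}\otimes\calF'_{g_3})\neq 0$.
\item If the $\vert g_j\vert$ are sufficiently small, then $H^0(B,\calF_{g_1}\otimes\calF_{g_2}\otimes\calF_{g_3})=0$.
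\end{enumerate}
\end{proposition}

\begin{proof}
The diagonal is a connected component of the triple fiber product of $q$. So by Lemma \ref{lemma_Kummer} the tensor product in Part (i) has the direct summand $q_\ast(\calK_{g_1}\otimes\calK_{g_2}\otimes\calK_{g_3})=q_\ast\C$, which has a non-zero section.

For Part (ii) substitute $\theta=g\vartheta$ in \eqref{eq_connection}. The connection defining $\calF_g$ becomes $d+gA(x)\frac{dx}{x}$, where $A(x)$ is multiplication by $\vartheta$ modulo $\vartheta^p-x(\vartheta-1)^p$ on $\C[\vartheta]_{<p}$. The matrix $A(x)$ does not depend on $g$. It is regular at $0$ and $\infty$ and has a simple pole at $1$. So the tensor product is given by a logarithmic connection on a trivial bundle over $\PP^1$, whose residues are linear in the $g_j$. For small $g_j$ these residues have no non-zero integer eigenvalue. A global flat section is meromorphic, and if it is non-zero and has order $k$ at a puncture, then $-k$ is an eigenvalue of the residue there. Hence it is holomorphic on $\PP^1$, and so constant.

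Such a section is therefore a polynomial $P(\vartheta_1,\vartheta_2,\vartheta_3)$, of degree less than $p$ in each variable, that is annihilated by $g_1A_1(x)+g_2A_2(x)+g_3A_3(x)$ for all $x$. Here $A_j$ acts on the variable $\vartheta_j$. Set $\phi(v)=v/(v-1)$. The roots of $\vartheta^p-x(\vartheta-1)^p$ are the $\phi(v)$ with $v^p=x$. Evaluating at these roots, we obtain for all $p$-th roots of unity $\zeta$ and $\xi$ the identity
\begin{equation*}
\big(g_1\phi(v)+g_2\phi(\zeta v)+g_3\phi(\xi v)\big)\cdot P\big(\phi(v),\phi(\zeta v),\phi(\xi v)\big)=0
\end{equation*}
of rational functions in $v$. If $(\zeta,\xi)\neq(1,1)$, one of the numbers $1,\zeta,\xi$ differs from the other two. Then the first factor has a pole, and so the second factor vanishes identically.

Fix $\zeta\neq 1$. For general $v$ the polynomial $P\big(\phi(v),\phi(\zeta v),\vartheta_3\big)$ in $\vartheta_3$ has $p$ distinct roots, so it is zero. In the same way $P\big(\phi(v),\vartheta_2,\phi(\zeta v)\big)=0$. For general $v_2$ and $v_3$ the polynomial $P\big(\vartheta_1,\phi(v_2),\phi(v_3)\big)$ in $\vartheta_1$ therefore has the $2(p-1)$ distinct roots $\phi(\zeta v_2)$ and $\phi(\zeta v_3)$ with $\zeta\neq 1$. Its degree is at most $p-1$, and hence $P=0$.
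\end{proof}

\subsection{Two identities in rank two}

In this subsection $p=2$. The following two lemmas give different realizations of $\calF_g$ and $\calF'_g$. We need them in order to control collisions of marked points.

\begin{lemma}\label{lemma_Euler}
We have $\calF_g\otimes\calL_{-2g\dlog(1-x)}\simeq\calF_{-g}$ and $\calF'_g\otimes\calL_{-2g\dlog(1-x)}\simeq\calF'_{-g}$.
\end{lemma}

\begin{proof}
The equation attached to $\calF_g$ is the Gauss equation with parameters $(-g,-g;1)$. By Euler's transformation its solutions are $(1-x)^{2g+1}$ times the solutions of the equation with parameters $(g+1,g+1;1)$. The latter equation is attached to $\calF_{-g-1}\simeq\calF_{-g}$, and dualizing gives the first isomorphism. By Lemma \ref{lemma_Kummer} and the projection formula, the second tensor product is $q_\ast\calL_{-2g\dlog(1+v)}$. The deck transformation $v\mapsto-v$ identifies it with $q_\ast\calK_{-g}$.
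\end{proof}

\begin{lemma}\label{lemma_cancel}
Suppose that $g,\ell,g-\ell\notin\Q$. Then Proposition \ref{prop_chain} applies to
\begin{equation*}
\calW=\calH_{(0,0,\ell),(\ell,g,g)}\qquad\textrm{and}\qquad\calW'=\calH_{(0,\frac12,\ell),(\ell,g+\frac12,g)} \ ,
\end{equation*}
and there are exact sequences
\begin{equation*}
0\to\calF_g\to\calW\to\calL_{\ell\dlog x}\to 0\qquad\textrm{and}\qquad 0\to\calF'_g\to\calW'\to\calL_{\ell\dlog x}\to 0 \ .
\end{equation*}
\end{lemma}

\begin{proof}
In both cases $\alpha_3-\beta_1=0$, and no other difference $\alpha_i-\beta_j$ is rational. The polynomial $Q_x$ is the product of $\theta-\ell$ with the quadratic polynomial attached to $\calF_g$ or $\calF'_g$. So the constant subbundle $(\theta-\ell)\,\C[\theta]_{<2}$ is preserved by \eqref{eq_connection}, and it carries the connection defining $\calF_g$ or $\calF'_g$. Evaluation at $\theta=\ell$ identifies the quotient connection with $d+\ell\frac{dx}{x}$.
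\end{proof}

\section{Residues along the boundary of $\overline{M}_{0,n}$}\label{section_boundary}

Write $M_r$ for the space of tuples $(u_1,\ldots,u_r)$ of distinct points of $B$. This is the moduli space $M_{0,r+3}$, with marked points labelled $0,1,\infty,u_1,\ldots,u_r$. A form $\omega\in A^1(M_r)$ can be written uniquely as
\begin{equation*}
\omega=\sum_{\{i,j\}}w_{ij}\dlog(i-j) \ ,
\end{equation*}
where the sum runs over the pairs of finite labels other than $\{0,1\}$. For a variable label $u$ we set $w_{u\infty}=-\sum_{j\neq u,\infty}w_{uj}$. If $I$ is a set of labels that contains at most one of $0,1,\infty$, we define
\begin{equation*}
w(I)=\sum_{\{i,j\}\subseteq I}w_{ij} \ .
\end{equation*}
For $\vert I\vert\geq 2$ this is the residue of $\omega$ along the boundary divisor of $\overline{M}_{0,r+3}$ on which the points of $I$ come together.

The next lemma applies the local argument behind Theorem \ref{thm_standard} (ii) to one marked point at a time.

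\begin{lemma}\label{lemma_vanishing}
Suppose that every $u_k$ has a \emph{partner} $u_k'\in\{0,1,\infty,u_1,\ldots,u_{k-1}\}$ such that
\begin{equation*}
w\big(\{u_k',u_k\}\cup S\big)\notin\Z\qquad\textrm{for all }S\subseteq\{u_{k+1},\ldots,u_r\} \ .
\end{equation*}
Then $H^i(M_r,\calL_\omega)=0$ for $i\neq r$.
\end{lemma}

\begin{proof}
We show by descending induction on $k$ that, on every fiber of the forgetful map $M_r\to M_k$, the local system $\calL_\omega$ has cohomology only in degree $r-k$. The case $k=r$ is trivial, and the case $k=0$ is the lemma.

Assume the claim for $k$, and let $F$ be a fiber of $M_r\to M_{k-1}$. The coordinate $u_k$ makes $F$ a fiber bundle over the affine curve $C=\PP^1-\{0,1,\infty,u_1,\ldots,u_{k-1}\}$. The only non-zero direct image of $\calL_\omega$ is a local system $\calE$ in degree $r-k$. So it suffices to show that $H^0(C,\calE)=0$.

Let $j\colon F\hookrightarrow(\PP^1)^{r-k+1}$ be the embedding given by $u_k,\ldots,u_r$. Take a point $z$ of the target with $u_k=u_k'$, and let $S$ be the set of those later coordinates that also equal $u_k'$ at $z$. Let $W$ be the intersection of $F$ with a small polydisc around $z$. It is invariant under the simultaneous rotation of the points of $\{u_k\}\cup S$ about $u_k'$. The argument of the local coordinate of $u_k$ at $u_k'$ splits $W$ as a product $S^1\times W'$, where the first factor is an orbit. The monodromy of $\calL_\omega$ along an orbit is $\exp\big(-2\pi i\,w(\{u_k',u_k\}\cup S)\big)\neq 1$. So $H^\ast(W,\calL_\omega)=0$ by the K\"unneth formula.

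Thus $Rj_\ast\calL_\omega$ vanishes along $u_k=u_k'$. By proper base change for the first projection $(\PP^1)^{r-k+1}\to\PP^1$, the local system $\calE$ has no cohomology on a small punctured disc around $u_k'$. In particular it has no non-zero global section.
\end{proof}

\section{Seven strands}\label{section_seven}

We now construct a translated jump of degree four on $M_5=M_{0,8}$. Denote the variable labels by $x,y_1,y_2,z_1,z_2$. Fix integers $a,b,c,\lambda$ with
\begin{equation}\label{eq_parameters}
a>0\ ,\qquad c>0\ ,\qquad b=a+c\ ,\qquad\lambda>2a+3c \ .
\end{equation}

\subsection{A partial compactification}

Consider the fiber product
\begin{equation*}
U=C_2\times_BC_2\times_BC_3
\end{equation*}
of the three chains $(1,y_1,x)$, $(1,y_2,x)$, and $(1,z_1,z_2,x)$. It contains $M_5$ as the complement of the hypersurfaces
\begin{equation}\label{eq_collisions}
y_1=y_2\ ,\qquad y_i=z_j\ ,\qquad z_1=x\ ,\qquad z_2=1 \ .
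\end{equation}
On $U$ we define
\begin{equation*}\begin{split}
\omega={}&a\dlog\Big((1-y_1)\Big(1-\frac{x}{y_1}\Big)\Big)+b\dlog\Big((1-y_2)\Big(1-\frac{x}{y_2}\Big)\Big)-2b\dlog(1-x)\\
&+\lambda\dlog(1-z_1)+c\dlog\Big(1-\frac{z_2}{z_1}\Big)+\lambda\dlog\frac{x}{z_2}+(c-\lambda)\dlog\Big(1-\frac{x}{z_2}\Big)
\end{split}\end{equation*}
and
\begin{equation*}
\sigma=\frac12\dlog\Big(\frac{x}{y_1}\cdot\frac{x}{y_2}\cdot\frac{z_2}{z_1}\Big) \ .
\end{equation*}

\begin{proposition}\label{prop_U}
The pair $(\omega,\sigma)$ is a translated jump of degree $4$ and order $2$ on $U$.
\end{proposition}

\begin{proof}
Let $t\notin\Q$, and take $g=tc$ and $\ell=t\lambda$ in Lemma \ref{lemma_cancel}. By Proposition \ref{prop_chain} and the K\"unneth formula, the direct images of $\calL_{t\omega}$ and $\calL_{t\omega+\sigma}$ under $x\colon U\to B$ are concentrated in degree $4$. By Lemma \ref{lemma_Euler} they are
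\begin{equation*}
\calE=\calF_{ta}\otimes\calF_{-tb}\otimes\calW\qquad\textrm{and}\qquad\calE'=\calF'_{ta}\otimes\calF'_{-tb}\otimes\calW' \ .
\end{equation*}
So both local systems on $U$ have no cohomology below degree $4$. In degree $4$ their cohomology is $H^0(B,\calE)$ and $H^0(B,\calE')$ respectively.

By Lemma \ref{lemma_cancel} the local system $\calE'$ contains $\calF'_{ta}\otimes\calF'_{-tb}\otimes\calF'_{tc}$. Since $a-b+c=0$, Proposition \ref{prop_triple} (i) gives $H^0(B,\calE')\neq 0$.

The local system $\calE$ contains $\calF_{ta}\otimes\calF_{-tb}\otimes\calF_{tc}$, which has no non-zero section for small $t$ by Proposition \ref{prop_triple} (ii). The quotient is $\calF_{ta}\otimes\calF_{-tb}\otimes\calL_{t\lambda\dlog x}$. The connection defining $\calF_g$ has nilpotent residue at $0$, so the monodromy of the quotient around $0$ has the single eigenvalue $e^{-2\pi it\lambda}\neq 1$. Hence $H^0(B,\calE)=0$ for small $t\notin\Q$.
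\end{proof}

\subsection{Stratification by collisions}

Stratify $U$ according to which of the eight labels coincide. Every stratum corresponds to a partition of the labels into \emph{blocks}. A stratum of dimension $r$ is a copy of $M_r$ whose labels are these blocks.

\begin{proposition}\label{prop_strata}
Let $t\notin\Q$, and let $\calL$ be $\calL_{t\omega}$ or $\calL_{t\omega+\sigma}$. For every stratum $Z\neq M_5$ of $U$ we have $H^i(Z,\calL)=0$ for $i\neq\dim Z$.
\end{proposition}

\begin{proof}
Set $Y=\{y_1,y_2,z_1,z_2\}$. Expanding $\omega$, we find the coefficients
\begin{equation*}
\begin{array}{c|ccccc}
w_{ij}&x&y_1&y_2&z_1&z_2\\ \hline
0&\lambda&-a&-b&-c&-c\\
1&-2b&a&b&\lambda&0\\
\infty&0&-a&-b&-\lambda&\lambda-c\\
x&&a&b&0&c-\lambda
\end{array}
\end{equation*}
and $w_{z_1z_2}=c$. All other coefficients of pairs in $Y$ are zero. For $S\subseteq Y$ put $s=\sum_{y_i\in S}w_{1y_i}$, so that $s\in\{0,a,b,a+b\}$. The following table lists $w(I)$. Its columns are indexed by $S\cap\{z_1,z_2\}$.
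\begin{equation*}
\begin{array}{cl|cccc}
&I&\emptyset&\{z_1\}&\{z_2\}&\{z_1,z_2\}\\ \hline
\textrm{(A)}&S&0&0&0&c\\
\textrm{(B)}&S\cup\{0\}&-s&-s-c&-s-c&-s-c\\
\textrm{(C)}&S\cup\{\infty\}&-s&-s-\lambda&-s+\lambda-c&-s\\
\textrm{(D)}&S\cup\{x\}&s&s&s+c-\lambda&s+2c-\lambda\\
\textrm{(E)}&S\cup\{0,x\}&\lambda&\lambda-c&0&0\\
\textrm{(F)}&S\cup\{\infty,x\}&0&-\lambda&0&c-\lambda\\
\textrm{(G)}&S\cup\{1,x\}&2s-2b&2s-2b+\lambda&2s-2b+c-\lambda&2s-2a
\end{array}
\end{equation*}
By \eqref{eq_parameters} we have $w(I)\neq 0$ in each of the following situations:
\begin{itemize}
\item in row (A), if $z_1,z_2\in S$;
\item in row (B), if $S\neq\emptyset$;
\item in row (C), if $z_1\in S$ and $S\neq\{z_1,z_2\}$;
\item in row (D), if $z_2\in S$;
\item in row (E), if $z_2\notin S$;
\item in row (F), if $z_1\in S$;
\item in row (G), if $S$ is neither $\{y_2\}$ nor $Y-\{y_2\}$.
\end{itemize}

Two labels in the same block of $Z$ have coefficient zero. So for the restriction of $\omega$ to $Z$, the residue attached to a set of blocks is $w(I)$, where $I$ is their union. The residues of $t\omega$ and $t\omega+\sigma$ lie in $t\,w(I)+\frac12\Z$, and they are not integers if $w(I)\neq 0$. By Lemma \ref{lemma_vanishing} it is therefore enough to order the variable blocks and to choose partners such that $w(I)\neq 0$ for all sets $I$ that occur. Write $[u]$ for the block of a label $u$. The labels $0$ and $\infty$ always form blocks of their own. By \eqref{eq_collisions} there are four cases.

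In the first three cases we put $[x]$ first and give all later blocks the partner $0$. The later blocks are subsets of $Y$, so row (B) takes care of them. It remains to choose a partner for $[x]$.

\emph{Case 1: $z_2=1$ on $Z$.} Choose the partner $0$. No variable block contains $z_2$, so row (E) applies.

\emph{Case 2: $z_2\neq 1$ and $z_1=x$ on $Z$.} Choose the partner $\infty$. Since $z_1\in[x]$, row (F) applies.

\emph{Case 3: $z_2\neq 1$ and $z_1\neq x$ on $Z$, and $[y_2]\neq\{y_2\}$.} Choose the partner $1$. Neither $\{y_2\}$ nor $Y-\{y_2\}$ is a union of blocks, so row (G) applies.

\emph{Case 4: the only non-trivial block is $\{y_1,z_1\}$ or $\{y_1,z_2\}$.} Use the order $[z_1],[z_2],x,y_2$ with the partners $\infty,[z_1],[z_2],0$. For $[z_1]$ the sets $I$ contain $\infty$ and $z_1$. They are covered by row (F) if $x\in I$, and otherwise by row (C), because $\{z_1,z_2\}$ is not a union of blocks. For $[z_2]$ the sets $I$ contain $z_1$ and $z_2$, and rows (A) and (D) apply. For $x$ they contain $z_2$ and $x$, and row (D) applies. For $y_2$ we use row (B).
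\end{proof}

\begin{corollary}\label{cor_M5}
The pair $(\omega,\sigma)$ is a translated jump of degree $4$ and order $2$ on $M_5$.
\end{corollary}

\begin{proof}
Let $\calL$ be as in Proposition \ref{prop_strata}, and let $Z$ be a stratum of codimension $e\geq 1$. By the Thom isomorphism, the $k$-th cohomology of $\calL$ with supports in $Z$ is $H^{k-2e}(Z,\calL)$. This vanishes for $k\leq 5$, since then $k-2e<5-e=\dim Z$. Removing the strata one at a time, in order of increasing dimension, we obtain $H^k(U,\calL)\simeq H^k(M_5,\calL)$ for $k\leq 4$. Now apply Proposition \ref{prop_U}.
\end{proof}

\section{Variation of the degree and of the number of strands}\label{section_variation}

\begin{lemma}\label{lemma_pullback}
Translated jumps pull back, with the same degree and order, along the forgetful map $M_{r+1}\to M_r$ and along the projection $\C\times\C^\ast\times X\to X$.
\end{lemma}

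\begin{proof}
Both maps are fiber bundles with connected fiber $F$, and the cohomology of the total space surjects onto that of $F$. By the Leray--Hirsch theorem, pulling back a local system tensors its cohomology with $H^\ast(F,\C)$. This preserves the lowest degree in which the cohomology is non-zero.
\end{proof}

\begin{lemma}\label{lemma_raise}
If $M_r$ has a translated jump of degree $m$ and order $p$, then $M_{r+1}$ has a translated jump of degree $m+1$ and order $p$.
\end{lemma}

\begin{proof}
Let $(\omega,\sigma)$ be the given jump, and set $\widetilde{\omega}=\omega+\epsilon\dlog u_{r+1}$ for a rational number $\epsilon>0$. The space $M_{r+1}$ is the complement in $M_r\times B$ of the disjoint union $D$ of the graphs $u_{r+1}=u_i$. On the $i$-th graph, which is a copy of $M_r$, the form $\widetilde{\omega}$ restricts to $\omega+\epsilon\dlog u_i$.

Fix a value of $t$ at which all the vanishing statements of Definition \ref{def_jump} hold. By semicontinuity they still hold at this value for the forms $\omega+\epsilon\dlog u_i$, provided that $\epsilon$ is small. Hence, for all $t$ outside a countable set,
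\begin{equation*}
H^k(D,\calL_{t\widetilde{\omega}})=0\textrm{ for }k\leq m\qquad\textrm{and}\qquad H^k(D,\calL_{t\widetilde{\omega}+\sigma})=0\textrm{ for }k<m \ .
\end{equation*}
For $t\notin\Q$ the cohomology of $\calL_{t\epsilon\dlog u_{r+1}}$ on $B$ is one-dimensional and lies in degree one. So for $\rho\in\{0,\sigma\}$ the Gysin sequence reads
\begin{equation*}
H^{k-2}(D,\calL_{t\widetilde{\omega}+\rho})\to H^{k-1}(M_r,\calL_{t\omega+\rho})\to H^k(M_{r+1},\calL_{t\widetilde{\omega}+\rho})\to H^{k-1}(D,\calL_{t\widetilde{\omega}+\rho}) \ .
\end{equation*}
The third term vanishes for $k\leq m+1$ if $\rho=0$, and for $k\leq m$ if $\rho=\sigma$. For $\rho=\sigma$ and $k=m+1$ it contains the second term, which is non-zero. Thus $(\widetilde{\omega},\sigma)$ is the required jump.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_translated} and of Corollary \ref{cor_torsion}]
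By Corollary \ref{cor_M5} and Lemma \ref{lemma_raise}, the space $M_{m+1}$ has a translated jump of degree $m$ and order $2$ for every $m\geq 4$. Moving the first two points of a configuration to $0$ and $1$ gives $\Conf_n\simeq\C\times\C^\ast\times M_{n-2}$. Since $n-2\geq m+1$, Lemma \ref{lemma_pullback} yields such a jump on $\Conf_n$. Let $\chi\colon P_n\to\Z$ be the associated epimorphism and $K$ its kernel. The space $\Conf_n$ is aspherical, so $\Conf_n^\chi$ is a classifying space for $K$. Proposition \ref{prop_consequences} now gives the non-resonance of $\chi$, Theorem \ref{thm_translated}, and the first sentence of Corollary \ref{cor_torsion}.

In particular, $N=H_m(K,\Z)$ is not a finitely generated abelian group, and $K$ is not of type $FP_m$. By \cite{BR} one of $[\chi]$ and $[-\chi]$ lies outside $\Sigma^m(P_n,\Z)$. Complex conjugation induces an automorphism of $P_n$ that sends $\chi$ to $-\chi$. Hence both lie outside, and Theorem \ref{thm_main} follows.

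Finally, the localization of $N$ at the prime ideal $(2)$ of $\Z[T^{\pm1}]$ is non-zero. By Nakayama's lemma $N/2N$ has positive rank over $\F_2[T^{\pm1}]$, and so it surjects onto this ring. Therefore $N/(T^r-1)N$ is a finitely generated abelian group of rank at most $b_m(K)$ that surjects onto $(\Z/2)^r$. Such a group contains $(\Z/2)^{r-b_m(K)}$. It embeds into $H_m\big(\chi^{-1}(r\Z),\Z\big)$ by the Wang sequence.
\end{proof}

\begin{example}
Take $a=c=1$, $b=2$, and $\lambda=6$, and number the strands in the order $0,1,x,y_1,y_2,z_1,z_2$. The value of $\chi$ on a standard generator other than $A_{12}$ is the corresponding coefficient in the proof of Proposition \ref{prop_strata}. All values add up to zero, because $\omega$ is invariant under rescaling the configuration. This gives the character \eqref{eq_explicit}.
\end{example}

\begin{remark}\label{remark_top}
The condition $m\leq n-3$ in Theorem \ref{thm_main} cannot be relaxed. A character that is non-zero on the center of $P_n$ lies in every $\Sigma^m(P_n)$ (see \cite[Section 1]{Zaremsky}). Every other character is pulled back from $M_{n-2}$, which has non-zero Euler characteristic, and so it is resonant in some degree $k\leq n-2$. Hence \eqref{eq_bound} is an equality for $m\geq n-2$.
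\end{remark}

\section{Theta graphs}\label{section_theta}

If we do not remove the collisions, the construction becomes simpler and works for every prime $p$. Let $\Theta_p$ be the following graph. Join two vertices by one edge and by three internally disjoint paths of length $p$. Then add a vertex adjacent to all the others. The result has $3p$ vertices.

\begin{proof}[Proof of Theorem \ref{thm_graphic}]
Let $X$ be the complement of the graphic arrangement of $\Theta_p$. Move the added vertex to $0$ and one of the two original vertices to $1$. This identifies $X$ with $\C\times\C^\ast\times U_p$, where
\begin{equation*}
U_p=C_p\times_BC_p\times_BC_p \ .
\end{equation*}
Let $\tau_{j1},\ldots,\tau_{jp}$ be the coordinates on the $j$-th chain, put $(g_1,g_2,g_3)=(1,1,-2)$, and set
\begin{equation*}
\omega=\sum_{j=1}^3\sum_{i=1}^pg_j\dlog(1-\tau_{ji})\qquad\textrm{and}\qquad\sigma=\sum_{j=1}^3\sum_{i=1}^p\frac{i-1}{p}\dlog\tau_{ji} \ .
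\end{equation*}
Let $t\notin\Q$. By Proposition \ref{prop_chain} the direct images of $\calL_{t\omega}$ and $\calL_{t\omega+\sigma}$ on $B$ are concentrated in degree $3p-3$, where they equal $\bigotimes_j\calF_{tg_j}$ and $\bigotimes_j\calF'_{tg_j}$. By Proposition \ref{prop_triple} the pair $(\omega,\sigma)$ is a translated jump of degree $3p-3$ and order $p$ on $U_p$. The theorem follows from Lemma \ref{lemma_pullback} and Proposition \ref{prop_consequences}.
\end{proof}

\begin{example}
The space $U_2$ parametrizes four distinct points $0,1,\infty,x$ on $\PP^1$ together with three points that avoid them but may meet each other. It is the locus of smooth curves in Hassett's moduli space \cite{Hassett} of genus zero with weights $\big(1,1,1,1,\frac13,\frac13,\frac13\big)$, and it has a translated jump already in degree three. The method of Section \ref{section_seven} does not carry this jump over to $M_{0,7}$: the form $\omega$ restricts to zero where the three light points coincide, so the analogue of Proposition \ref{prop_strata} fails. Lemmas \ref{lemma_Euler} and \ref{lemma_cancel} remove this obstacle at the cost of one more strand.
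\end{example}

\end{document}
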